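\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathring{\mathcal G}}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf Wavelet Characterization of Besov and Triebel--Lizorkin Spaces on Spaces of Homogeneous Type in the Whole Range of Smoothness}
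\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,d,\mu)$ be a space of homogeneous type of infinite measure, and let $\iota$ be the supremum of all $\eta$ for which $d^\eta$ is equivalent to a metric. In this article, we construct one orthonormal wavelet basis which characterizes the homogeneous Besov and Triebel--Lizorkin spaces on $X$ in the whole range $|s|<\iota$, with an enlarged range of $p$ and $q$. These wavelets have H\"older regularity and polynomial decay of every order less than $\iota$. When the supremum is attained, they can be chosen to have both regularity $\iota$ and bounded support. In general, the decay cannot exceed the order $\iota$: we exhibit spaces on which no exponentially decaying wavelet basis covers the whole range.

\smallskip
\noindent{\it 2020 Mathematics Subject Classification.} Primary 46E35; Secondary 46E36, 42C40, 30L99.

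\noindent{\it Key words and phrases.} Space of homogeneous type, Besov space, Triebel--Lizorkin space, wavelet, bounded support, Markov inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

On $\R^n$, a single orthonormal wavelet basis describes all Besov and Triebel--Lizorkin spaces through the size of the coefficients; see \cite{fj,me}. This article concerns the same problem on the spaces of homogeneous type of Coifman and Weiss \cite{cw}.

Such a space is a triple $(X,d,\mu)$. Here $d$ is symmetric, vanishes exactly on the diagonal, and satisfies $d(x,z)\le A_0[d(x,y)+d(y,z)]$. The measure $\mu$ gives each ball finite positive mass and satisfies, for some $\omega>0$,
\begin{equation}\label{doub}
\mu(tB)\le Ct^\omega\mu(B)\qquad\text{for any ball $B$ and any $t\ge1$.}
\end{equation}
The infimum $\omega_0$ of these $\omega$ is the upper dimension. We always assume that balls are open, that $\mu$ is Borel regular, and that $\mu(X)=\infty$.

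The geometry of $X$ limits the available smoothness. Call $\eta>0$ \emph{admissible} if $d^\eta$ is equivalent to a metric. Small exponents are admissible by Mac\'{\i}as and Segovia \cite{ms}. The supremum $\iota\in(0,\infty]$ of the admissible exponents is the \emph{index} of Mitrea et al.\ \cite{mmmm}. It need not be attained.

Besov and Triebel--Lizorkin spaces were developed on Ahlfors regular spaces by Han and Sawyer \cite{hs}, and under a reverse doubling condition by Han et al.\ \cite{hmy}. In these two settings, the range $|s|<\iota$ was reached, respectively, by Alvarado and Mitrea \cite{am} and by Zhu et al.\ \cite{zayyy}. These works use approximations of the identity and redundant reproducing formulae.

Auscher and Hyt\"onen \cite{ah} found orthonormal wavelets with exponential decay and some H\"older regularity $\eta_0>0$ on any $X$, and left bounded support as an open problem. Hyt\"onen and Tapiola \cite{ht} obtained any prescribed $\eta_0<1$ on metric spaces and raised the question of Lipschitz wavelets. Applied to powers of $d$, their theorem gives any prescribed $\eta_0<\iota$, but the basis changes with $\eta_0$. Wang et al.\ \cite{whhy} introduced Besov and Triebel--Lizorkin spaces on a general $X$. He et al.\ \cite[Theorem 3.2]{hwyy} then characterized them by the wavelets of \cite{ah} when
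\begin{equation}\label{old}
|s|<\eta_0\quad\text{and}\quad p>\max\Big\{\frac{\omega_0}{\omega_0+\eta_0},\frac{\omega_0}{\omega_0+s+\eta_0}\Big\},
\end{equation}
with the same condition on $q$ in the Triebel--Lizorkin case. This leads to two questions.

\begin{question}\label{q1}
Does every $X$ carry one orthonormal wavelet basis which characterizes these spaces in the whole range $|s|<\iota$?
\end{question}

\begin{question}\label{q2}
How well localized can such a basis be?
\end{question}

Theorem \ref{main} answers Question \ref{q1} affirmatively, and replaces \eqref{old} by
$$-\iota<s<\iota\quad\text{and}\quad p>\frac{\omega_0}{\omega_0+s+\iota}.$$
The answer to Question \ref{q2} depends on $X$. Polynomial decay of every order less than $\iota$ is always possible. If $\iota$ is admissible, one can have bounded support together with regularity $\iota$. On the other hand, for any $\gamma>1$, there is a space with $\iota=1$ on which decay of order $\gamma$ is incompatible with regularity of every order less than $1$. On such a space, no exponentially decaying basis covers the whole range.

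The rest of this article is arranged as follows. Section \ref{s2} contains the definitions and the main theorem.

In Section \ref{s3}, we build a finite-dimensional substitute for polynomials on a doubling metric space. It satisfies a Markov inequality modelled on that of Jonsson and Wallin \cite{jw}.

In Section \ref{s4}, we use it to construct wavelets with bounded support and any admissible regularity. The idea of gaining orthogonality by adding auxiliary functions goes back to Donovan et al.\ \cite{dgh}. Deducing regularity from the reproduction of polynomials is a standard principle of subdivision theory \cite{cdm}.

In Section \ref{s5}, we prove the norm equivalence by the almost diagonal method of Frazier and Jawerth \cite{fj}.

In Section \ref{s6}, we show that any exponentially decaying wavelet basis can be approximated by more regular ones. A Mittag-Leffler type limit then gives one basis for the whole range.

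Section \ref{s7} contains the counterexample.

Finally, we fix some notation. Functions are real-valued. We write $V_r(x):=\mu(B(x,r))$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. The symbols $\ls$ and $\sim$ denote inequalities and equivalences up to constants. For $S\subset X$, we let $\|f\|_S:=\sup_S|f|$, and $\dist_S$ is the corresponding distance. The Lipschitz constant and the oscillation of $f$ on $S$ are $\Lip(f;S)$ and $\osc(f;S)$. Also, $\|f\|_{\dot C^\eta}:=\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^\eta$.

\section{Preliminaries and the main theorem}\label{s2}

We use the test functions of \cite{hmy}. For $B=B(y,r)$ and $\gamma>0$, let
$$\PP_\gamma(B,x):=\frac1{V_{r+d(x,y)}(y)}\Big[\frac r{r+d(x,y)}\Big]^\gamma .$$
Summation over dyadic annuli gives, for any $R\ge0$,
\begin{equation}\label{tail}
\int_{d(x,y)\ge R}\PP_\gamma(B,x)\,d\mu(x)\ls(1+R/r)^{-\gamma}.
\end{equation}

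\begin{definition}
Let $\beta,\gamma>0$. The space $\GG(B,\beta,\gamma)$ consists of all $f$ with $\int f\,d\mu=0$ such that, for some $C$,
$$|f(x)|\le C\PP_\gamma(B,x)\quad\text{and}\quad|f(x)-f(x')|\le C\Big[\frac{d(x,x')}{r+d(x,y)}\Big]^\beta\PP_\gamma(B,x)$$
whenever $d(x,x')\le[r+d(x,y)]/(2A_0)$. The least $C$ is the norm. When $\gamma=\beta$, we denote the norm by $\|f\|_{B,\beta}$ and the space, which does not depend on $B$, by $\GG(\beta)$. A \emph{distribution} is a continuous linear functional on $\GG(\alpha)$ for some $\alpha\in(0,\iota)$.
\end{definition}

Note that $\|f\|_{B,\beta}$ increases with $\beta$.

\begin{definition}
A \emph{wavelet basis} is an orthonormal basis $\{\psi_\la\}_{\la\in\Lambda}$ of $L^2(X)$ with $\int\psi_\la\,d\mu=0$, together with a partition $\Lambda=\bigcup_{k\in\Z}\Lambda_k$ into \emph{levels} and balls $B_\la=B(y_\la,r_\la)$. We require that $r_\la=2^{-k}$ for $\la\in\Lambda_k$ and that $\sum_{\la\in\Lambda_k}\one_{B_\la}\ls1$. Let $\mu_\la:=\mu(B_\la)$.

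The basis is \emph{of type $(\beta,\gamma)$} if $\|\psi_\la\|_{\GG(B_\la,\beta,\gamma)}\ls\mu_\la^{1/2}$. It is \emph{$\eta$-regular with exponential decay} if, for some $c,a>0$ and any $x,x'$ with $0<d(x,x')\le r_\la$,
\begin{equation}\label{exp}
|\psi_\la(x)|+\Big[\frac{r_\la}{d(x,x')}\Big]^\eta|\psi_\la(x)-\psi_\la(x')|\ls\mu_\la^{-1/2}\exp\Big\{-c\Big[\frac{d(x,y_\la)}{r_\la}\Big]^a\Big\},
\end{equation}
the bound for $|\psi_\la(x)|$ holding at every $x$. It has \emph{bounded support} if, in addition, each $\psi_\la$ vanishes outside $B_\la$.
\end{definition}

Condition \eqref{exp} implies type $(\eta,\gamma)$ for every $\gamma$. We write
$$Q_j(x,y):=\sum_{\la\in\Lambda_j}\psi_\la(x)\psi_\la(y),$$
use $Q_j$ also for the corresponding projection, and let $P_k:=\sum_{j<k}Q_j$.

We define the function spaces by a grand maximal function, as in \cite{kyz,awyy}. Let $p,q\in(0,\infty]$ and $A\in\{B,F\}$, with $p<\infty$ if $A=F$. Put
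$$\sigma:=\omega_0\Big(\frac1{\min\{1,p\}}-1\Big)\ \text{ if }A=B,\qquad
\sigma:=\omega_0\Big(\frac1{\min\{1,p,q\}}-1\Big)\ \text{ if }A=F.$$
For a sequence $\{g_k\}_{k\in\Z}$ of functions, $\|\{g_k\}\|_*$ is the quasi-norm of $\{2^{ks}g_k\}$ in $\ell^q(L^p)$ if $A=B$, and in $L^p(\ell^q)$ if $A=F$.

\begin{definition}\label{def-space}
Let $\sigma-\iota<s<\iota$ and $f\in(\GG(\alpha))'$. Choose $\beta\in(\alpha,\iota)$ with $\sigma-\beta<s<\beta$, and let
$$\NN_kf(x):=\sup\big\{|\langle f,m\rangle|:\ \|m\|_{B,\beta}\le1\text{ for some ball $B\ni x$ of radius $2^{-k}$}\big\}.$$
Then $\|f\|_{\dot A^s_{p,q}(X)}:=\|\{\NN_kf\}\|_*$. For a sequence $c=\{c_\la\}_{\la\in\Lambda}$, let
$$\|c\|_{\dot a^s_{p,q}}:=\Big\|\Big\{\sum_{\la\in\Lambda_k}|c_\la|\mu_\la^{-1/2}\one_{B_\la}\Big\}\Big\|_* .$$
\end{definition}

Remark \ref{same} shows that the choice of $\beta$ does not matter, and that this is the quasi-norm of \cite{whhy,hwyy} whenever the latter is defined. We can now state the main result.

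\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(i)] Any $X$ has a wavelet basis which is of type $(\beta,\beta)$ for every $\beta\in(0,\iota)$. For any $p$, $q$, and $A$ as above, any $s\in(\sigma-\iota,\iota)$, and any distribution $f$, this basis satisfies
\begin{equation}\label{equiv}
\|f\|_{\dot A^s_{p,q}(X)}\sim\big\|\{\langle f,\psi_\la\rangle\}_{\la\in\Lambda}\big\|_{\dot a^s_{p,q}}.
\end{equation}
\item[\rm(ii)] If $\iota$ is admissible, the basis in {\rm(i)} can be chosen $\iota$-regular with bounded support.
\item[\rm(iii)] For any $\gamma>1$, there is a space of homogeneous type with $\iota=1$ on which no wavelet basis is of type $(\beta,\gamma)$ for every $\beta\in(0,1)$. On this space, no wavelet basis with exponential decay satisfies \eqref{equiv} for all $f\in L^2(X)$ and all the spaces $\dot B^s_{\infty,\infty}(X)$, $s\in(0,1)$.
\end{enumerate}
\end{theorem}

We do not decide whether decay of order exactly $\iota$ is always possible in (i), and we do not treat inhomogeneous spaces. The next lemma shows that the regularity in (i) and (ii) is optimal on every $X$.

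\begin{lemma}\label{lem-ker}
Suppose that $X$ has a wavelet basis of type $(\beta,\gamma)$.
\begin{enumerate}
\item[\rm(i)] We have $\int Q_j(x,y)\,d\mu(y)=0$. If $R\ge0$ and $S:=X\setminus[B(x,R)\cup B(x',R)]$, then
\begin{gather*}
\int_S|Q_j(x,y)|\,d\mu(y)\ls(1+2^jR)^{-\gamma},\\
\int_S|Q_j(x,y)-Q_j(x',y)|\,d\mu(y)\ls[2^jd(x,x')]^\beta(1+2^jR)^{-\gamma}.
\end{gather*}
\item[\rm(ii)] The exponent $\beta$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\la\in\Lambda_j$ and all $x,x'$,
$$|\psi_\la(x)-\psi_\la(x')|\ls\mu_\la^{1/2}[2^jd(x,x')]^\beta[\PP_\gamma(B_\la,x)+\PP_\gamma(B_\la,x')].$$
So (i) follows from
$$\sum_{\la\in\Lambda_j}\mu_\la\PP_\gamma(B_\la,x)\int_{d(x,y)\ge R}\PP_\gamma(B_\la,y)\,d\mu(y)\ls(1+2^jR)^{-\gamma}.$$
To see this bound, apply \eqref{tail} to the integral when $d(x,y_\la)<R/(2A_0)$. For the other $\la$, compare the sum with an integral and apply \eqref{tail} to that.

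For (ii), let $x\ne y$, $R:=d(x,y)/(2A_0)$, and $g:=\one_{B(x,R)}$. By (i), $u:=P_kg$ satisfies $\|u\|_{\dot C^\beta}\ls2^{k\beta}$. Near $x$ and near $y$, we have $|g-u|\le\sum_{j\ge k}|Q_jg|\ls(2^kR)^{-\gamma}$. Taking $2^kR$ of the order of a large constant, we get $u(x)-u(y)\ge1/2$. Hence the metric $\sup\{|u(x)-u(y)|:\|u\|_{\dot C^\beta}\le1\}$ is equivalent to $d^\beta$.
\end{proof}

\begin{remark}
The same argument shows that a basis of any type can characterize $\dot C^s$ only when $s$ is admissible. Indeed, the coefficients of $P_kg$ have $\dot b^s_{\infty,\infty}$-norm $\ls2^{ks}$. So the bound $\iota$ on the smoothness cannot be raised.
\end{remark}

\section{A finite-dimensional space with the Markov inequality}\label{s3}

In this section, $d$ is a metric. A \emph{$t$-chain} is a finite sequence of points with steps at most $t$. A ball $B$ of radius $r$ is \emph{$\ep$-thick} if some $\ep r$-chain joins a point of $\frac18B$ to a point outside $B$.

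Let $E$ be a finite-dimensional space of functions which are Lipschitz on bounded sets, with $1\in E$. We call $E$ a \emph{$(K,\ep)$-Markov space}, where $K\ge1$, if, for any $\ep$-thick ball $B$ of radius $r$, restriction to $B$ is injective on $E$ and
\begin{equation}\label{markov}
r\Lip(f;100B)\le K\|f\|_B\qquad\text{for any }f\in E.
\end{equation}
A function $u$ is \emph{$M$-smooth at scale $r$} if, for any $x\in X$, there is an $f\in E$ such that
$$|u(x)|+r\Lip(f;B(x,r/M))\le M\quad\text{and}\quad|u(y)-f(y)|\le M[d(x,y)/r]^2\ \text{ on }B(x,r/M).$$
By the Taylor formula, a $C^2$ function of finitely many smooth functions is smooth, with a controlled constant.

\begin{proposition}\label{prop-E}
There are a constant $K$, depending only on the doubling constant, and a $(K,1/K)$-Markov space $E$ with $\dim E\le K$ having the following property. If an $(r/K)$-chain joins $x$ to a point outside $B(x,r)$, then there is a function $b$ which is $K$-smooth at scale $r$ and satisfies $\one_{B(x,r/K)}\le b\le\one_{B(x,r)}$.
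\end{proposition}

For $B=B(z,r)$, let $c_B:=(r/2-d(\cdot,z))_+$. We say that $E$ \emph{resolves} $B$ if $\dist_B(c_B,E)\le r/20$. We build $E$ one function at a time.

\begin{lemma}\label{lem-add}
Let $E$ be a $(K,\ep)$-Markov space. There are $K'\ge K$, $\ep'\le\ep$, and a negative integer power $\tau$ of $2$, depending only on $K$, $\ep$, and $\dim E$, such that the following holds. Given $2\tau^k$-separated sets $Z_k$, $k\in\Z$, there is a function $G$ such that
\begin{enumerate}
\item[\rm(i)] $E':=E+\R G$ is a $(K',\ep')$-Markov space;
\item[\rm(ii)] if $z\in Z_k$ and $B=B(z,\tau^k)$ is $\ep'$-thick and not resolved by $E$, then there is a $4000$-Lipschitz function $h$ on $B$ with $\dist_B(h,E)=\tau^k$ and $\dist_B(h,E')\le\tau^k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n:=\dim E+1$. We may assume that $\ep\le1/(16n)$. Let $M:=1+400K^2\cdot3200n$, choose $\tau\le1/(16M)$, and put $r_k:=\tau^k$. Let $\mathcal B_k$ be a maximal family of $\ep$-thick balls of radius $r_k$ with $2r_k$-separated centers which contains the $\ep$-thick balls centered on $Z_k$.

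To each $B=B(z,r)\in\mathcal B_k$ we attach a number $\theta\ge1/(3200n)$ and a $1$-Lipschitz function $c$, vanishing outside $\frac12B$, such that
$$0\le c\le r/2\quad\text{and}\quad\dist_B(c,E)\ge100\theta r .$$
If $E$ does not resolve $B$, take $c:=c_B$ and $\theta:=1/2000$.

Otherwise, let $t_0:=r/(16n)$. By thickness, $\frac14B$ contains $n$ points $x_i$ which are $t_0$-separated. Choose numbers $\xi_i$ with $\sum|\xi_i|=1$ and $\sum\xi_if(x_i)=0$ for all $f\in E$. Let $c:=\max_{\xi_i>0}(t_0-d(\cdot,x_i))_+$. Since $1\in E$, we have $\sum\xi_ic(x_i)=t_0/2$. Thus $\theta:=1/(3200n)$ works.

\emph{Step 1: the recursion.} Fix $k_0\in\Z$. For $k\ge k_0$, we construct functions $G_k$, weights $w_k>0$, and elements $a_k^x\in E$, $x\in X$, such that, for $0<\rho\le r_k/4$,
\begin{equation}\label{inv}
\Lip(G_k-a_k^x;B(x,\rho))\le w_k(x)(1+M\rho/r_k)\quad\text{and}\quad\Lip(\log w_k;X)\le M/r_k.
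\end{equation}
We start with $G_{k_0}:=0$, $w_{k_0}:=1$, and $a^x_{k_0}:=0$.

To pass from $k-1$ to $k$, we make changes only inside the disjoint balls $B=B(z,r)\in\mathcal B_k$. Let $b:=w_{k-1}(z)$ and $t:=\theta br$. By \eqref{inv}, we have $b/2\le w_{k-1}\le2b$ on $B$, and
$$\Lip(G_{k-1}-a^x_{k-1};B)\le2w_{k-1}(x)\quad\text{for any }x\in B.$$
If $\dist_B(G_{k-1},E)\ge t$, we change nothing on $B$.

Otherwise, choose $\ell\in E$ with $\|G_{k-1}-\ell\|_B\le t$, and let
$$v:=\ell-t+\tfrac b4c-G_{k-1}.$$
Then $\frac b4c-2t\le v\le\frac b4c$ on $B$. For any $x\in B$, the function $\ell-a^x_{k-1}$ differs on $B$ from its value at $z$ by at most $5br$. So \eqref{markov} gives
\begin{equation}\label{shear}
\Lip(\ell-a_{k-1}^x;B)\le5Kb\quad\text{and}\quad\Lip(v;B)\le10Kb .
\end{equation}
Define $\phi$ by $\phi(0)=0$ and $\phi'(u)=\min\{1,u_+/t\}$. On $B$, put $\zeta:=\phi'(v)$ and
$$G_k:=G_{k-1}+\phi(v),\qquad w_k:=(1-\zeta/2)w_{k-1},\qquad a_k^x:=a_{k-1}^x+\zeta(x)(\ell-a^x_{k-1}).$$
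Both $\phi(v)$ and $\zeta$ vanish outside $\frac12B$.

It suffices to check the first part of \eqref{inv} when $B(x,\rho)$ meets $\frac12B$. Then $B(x,\rho)\subset B$ and
$$G_k-a_k^x=[1-\zeta(x)](G_{k-1}-a^x_{k-1})+\zeta(x)\big(\tfrac b4c-t\big)+[\phi(v)-\zeta(x)v].$$
On $B(x,\rho)$, the three terms have Lipschitz constants at most
$$[1-\zeta(x)]w_{k-1}(x)(1+M\tau\rho/r),\qquad\zeta(x)w_{k-1}(x)/2,\qquad(10Kb)^2\rho/t .$$
Since $b\le4w_k(x)$, their sum is at most $w_k(x)[1+(M\tau+400K^2/\theta)\rho/r]$. This proves the first part of \eqref{inv}. Extended by zero, $\zeta$ is $10K/(\theta r)$-Lipschitz on $X$, which gives the second part.

\emph{Step 2: the limit function.} We have $w_k\le w_{k-1}\le2w_k$ and $|G_k-G_{k-1}|\le w_{k-1}r_k/4$. Hence $G:=\lim G_k$ exists, and $|G-G_k|\le w_kr_{k+1}/2$. On a ball $B\in\mathcal B_k$, this error is at most $t/4$.

If $B$ was left unchanged, let $h_0:=G_{k-1}-a^z_{k-1}$. Otherwise, let $h_0:=\frac b4c$; then $\dist_B(h_0,E)\ge25t$ and $\|G-\ell-h_0\|_B\le4t$. In both cases,
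\begin{equation}\label{out1}
\Lip(h_0;B)\le2b,\qquad\dist_B(h_0,E)\ge\theta br,\qquad\dist_B(G-h_0,E)\le\tfrac12\dist_B(h_0,E).
\end{equation}

We claim also that, for any $x$ and $k$,
\begin{equation}\label{out2}
\inf_{a\in E}\Lip(G-a;B(x,r_k/16))\le Cw_k(x),
\end{equation}
where $C$ depends only on $K$, $n$, and $\tau$. Let $y\ne y'$ lie in this ball, and choose $l\ge k$ with $r_{l+1}/4\le d(y,y')<r_l/4$. Write
$$G-a_k^x=(G-G_l)+(G_l-a_l^y)+(a_k^y-a_k^x)+\sum_{j=k+1}^l(a_j^y-a_{j-1}^y).$$
The increments between $y$ and $y'$ of the first three terms are at most $Cw_k(x)d(y,y')$. This follows from the bound on $G-G_l$, from \eqref{inv}, and from $a_k^y-a_k^x=(G_k-a_k^x)-(G_k-a_k^y)$.

By \eqref{shear} and the definition of $w_j$, the increment of $a_j^y-a_{j-1}^y$ is at most
$$20K[w_{j-1}(y)-w_j(y)]\,d(y,y').$$
These bounds telescope, and \eqref{out2} follows.

\emph{Step 3: letting $k_0\to-\infty$.} Fix $x_0$ and $k_1$ such that restriction to $B(x_0,r_{k_1}/16)$ is injective on $E$. Divide $G$, all $w_k$, and all $h_0$ by $w_{k_1}(x_0)$. Then subtract an element of $E$ from $G$, so that $|G|\le Cr_{k_1}$ on that ball.

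Each $w_k(x)$ now stays in a compact subset of $(0,\infty)$. By \eqref{out2} and the equivalence of norms on $E$, the functions $G$ are uniformly bounded and uniformly Lipschitz on each ball. Bounded sets are totally bounded. So, along a subsequence, $G$, the $w_k$, and the $h_0$ (modulo constants) converge uniformly on bounded sets. The limits satisfy \eqref{out1}, \eqref{out2}, the second part of \eqref{inv}, and $w_k\le w_{k-1}\le2w_k$, now for all $k\in\Z$.

\emph{Step 4: conclusion.} A suitable multiple of $h_0$ in \eqref{out1} gives (ii).

For (i), let $\ep':=\ep\tau/4$, and let $B=B(z,r)$ be $\ep'$-thick, with a chain starting at $x\in\frac18B$. Choose $k$ with $\tau r/4<r_k\le r/4$. Then $B(x,r_k)$ is $\ep$-thick. By maximality, some ball of $\mathcal B_k$ lies in $B(x,3r_k)\subset B$. Thus \eqref{out1} gives $\dist_B(G,E)\gtrsim w_k(z)r>0$.

By \eqref{out2} at level $k-2$, there is an $a\in E$ with $a(z)=G(z)$ and
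$$r\Lip(G-a;100B)\ls\dist_B(G,E).$$
If $f=\xi(G-a)+e$ with $\xi\in\R$ and $e\in E$, then $|\xi|\dist_B(G,E)\le\|f\|_B$, and hence $\|e\|_B\ls\|f\|_B$. Applying \eqref{markov} and injectivity to $e$, we obtain (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-E}]
For each $r\in2^\Z$, fix a maximal $r/8$-separated set $N_r$, and split it into $m$ classes which are $2r$-separated. Let $n_0$ bound the number of $4000$-Lipschitz functions on a ball of radius $r$ which vanish at the center and have mutual distances at least $r/2$. Both $m$ and $n_0$ depend only on the doubling constant.

Starting from the constants, apply Lemma \ref{lem-add} $n_0+1$ times for each of the $m$ classes, taking as $Z_k$ that class of $N_{\tau^k}$. We obtain a $(K,\ep)$-Markov space $E$. Let $\tau_*$ be a common power of all the numbers $\tau$ used.

Then $E$ resolves every $\ep$-thick ball $B(z,r)$ with $r\in\tau_*^\Z$ and $z\in N_r$. Otherwise, Lemma \ref{lem-add}(ii) would give $n_0+1$ functions $h$ on this ball, which we may assume to vanish at $z$. Each is at distance $r$ from a space that comes within $r/2$ of all the earlier ones. This contradicts the choice of $n_0$.

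Now let $x$ and $r$ be as in the proposition. Choose $r'\in\tau_*^\Z\cap(\tau_*r/2,r/2]$ and $z\in N_{r'}$ with $d(x,z)<r'/8$. After enlarging $K$, the ball $B=B(z,r')$ is $\ep$-thick. So there is an $f\in E$ with $\|f-c_B/r'\|_B\le1/20$.

Take $b:=\Theta(f)\one_B$, where $\Theta:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1/20]$, and equals $1$ on $[1/5,\infty)$. Then $\one_{\frac14B}\le b\le\one_{\frac12B}$. By \eqref{markov} and the Taylor formula, $b$ is smooth at scale $r$. Enlarging $K$ once more completes the proof.
\end{proof}

\section{Wavelets with bounded support and optimal regularity}\label{s4}

\begin{theorem}\label{thm-bs}
For any admissible $\eta$, there is an $\eta$-regular wavelet basis with bounded support.
\end{theorem}

By passing to a metric equivalent to $d^\eta$, we may assume that $d$ is a metric and $\eta=1$. Let $E$ and $K$ be as in Proposition \ref{prop-E}. Let $n_1$ bound the number of $r$-separated points in a ball of radius $11r$, and put
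$$n:=n_1\dim E,\qquad\ep:=1/(60nK).$$
The parameter $\delta>0$ will be small in terms of the doubling constant. Until the end of the proof of Lemma \ref{lem-step}, implicit constants and smoothness constants are independent of $\delta$. At level $k$, we write $r:=\delta^k$.

\subsection{Cells and discrete spaces}

The \emph{components} of level $k$ are the classes of points joined by $\ep r$-chains. The indicator of any union of components is smooth at scale $r$. A component is \emph{large} if its diameter exceeds $4r$.

Choose a maximal $r$-separated subset $\{z_I\}$ of the union $L$ of the large components, and call its indices $I$ \emph{regular cells}. Each $B(z_I,r)$ is $\ep$-thick. Let $Y_k$ be the union of the components which meet one of these balls. The remaining components have diameter at most $4r$, and we call them \emph{islands}. Each island $I$ is also a cell, with a chosen point $z_I\in I$.

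The centers of the cells of level $k$ are $\ep r$-separated. Let $B_I:=B(z_I,5r)$.

There is a partition of unity $\{\chi_I\}$, indexed by these cells and smooth at scale $r$, with the following properties. For an island, $\chi_I=\one_I$. For a regular cell, $\chi_I$ vanishes outside $B_I\cap Y_k$, and $\chi_I\gtrsim1$ on $B(z_I,r)$.

To obtain it, take the functions $b$ of Proposition \ref{prop-E} at the points of a maximal $r/K$-separated subset of $L\cap B(z_I,r)$. Multiply their sum by $\one_L$, and add the indicators of the non-large components meeting $B(z_I,r)$. Then divide by the sum over all regular $I$, which is at least $1$ on $Y_k$.

Define $\pi_k(x):=z_I$, where $I$ is the island of the smallest level $l\ge k$ which contains $x$. If there is no such island, let $\pi_k(x):=x$. On $Y_k$, we have $\pi_k=\pi_{k+1}$ and $d(x,\pi_k(x))\le4\delta r$.

Let $E_I:=E$ for a regular cell and $E_I:=\R$ for an island. For $f\in E_I$, put
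$$|f|_I:=\|f\|_{B(z_I,r)}\quad\text{and}\quad\|f\|_I^2:=\int\chi_I|f\circ\pi_k|^2\,d\mu.$$
For small $\delta$, \eqref{markov} gives
\begin{equation}\label{norms}
\|f\|_{20B_I}+r\Lip(f;20B_I)\ls|f|_I\quad\text{and}\quad\|f\|_I^2\sim\mu(B_I)|f|_I^2.
\end{equation}
For the lower bound, note that both $\chi_I$ and $|f\circ\pi_k|/|f|_I$ are bounded below on a ball of radius $\sim r$.

A \emph{field} of level $k$ is a family $v=(v_I)$ with $v_I\in E_I$. Let $\VV_k$ be the Hilbert space of fields with $\sum_I\|v_I\|_I^2<\infty$.

For a cell $J$ of level $k+1$, let $\Pi_Ju$ be the element $f\in E_J$ which minimizes $\int\chi_J|u-f\circ\pi_{k+1}|^2\,d\mu$. Let $\Pi u:=(\Pi_Ju)_J$. By \eqref{norms},
\begin{equation}\label{ls}
|\Pi_Ju|_J\ls\sup\{|u(y)|:\chi_J(y)\ne0\}.
\end{equation}

\subsection{Isometries between consecutive levels}

For a cell $J$ of level $k+1$, the ball $B_J$ lies in one component of level $k$. If this component is an island, it is the \emph{parent} of $J$. Otherwise, the parent is a regular cell $H$ of level $k$ whose center is nearest to $z_J$. The fields supported on the children of $H$ form the \emph{block} of $H$.

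The \emph{neighbors} of a regular cell $H$ are the at most $n_1$ regular cells $I$ with $d(z_I,z_H)<11r$. The only neighbor of an island is itself. If $J$ is a child of $H$ and $\chi_I\chi_J\not\equiv0$, then $I$ is a neighbor of $H$.

For a field $v$ of level $k$, define
$$Sv:=\Pi\Big(\sum_I\chi_I\cdot v_I\circ\pi_k\Big)$$
and
$$q_H(v):=\sum_{J\text{ child of }H}\ \sum_I\int\chi_I\chi_J\,|v_I\circ\pi_k-(Sv)_J\circ\pi_{k+1}|^2\,d\mu.$$
Expanding the square and using the definition of $\Pi_J$, we find that
\begin{equation}\label{pyth}
\|v\|^2=\|Sv\|^2+\sum_Hq_H(v).
\end{equation}
The quadratic form $q_H$ depends only on the values of $v$ at the neighbors $I$ of $H$, and is at most the sum of $\|v_I\|_I^2$ over them. It vanishes if these values are all equal. In particular, $q_H=0$ for an island.

We turn $S$ into an isometry by storing each defect $q_H$ in unused smooth directions. Let $H$ be regular and $t:=r/(60n)$. On an $\ep r$-chain starting at $z_H$, choose $3n$ points $x_i$ which are $4t$-separated and satisfy $B(x_i,t)\subset B(z_H,r/4)$. Let $b_{H,i}$ be the function of Proposition \ref{prop-E} for $B(x_i,t)$.

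For small $\delta$, the fields $\Pi b_{H,i}$ lie in the block of $H$ and have disjoint supports. Also $\|\Pi b_{H,i}\|^2\gtrsim\mu(B_H)$, because $b_{H,i}=1$ on $B(x_i,t/K)$. The projection of $S\VV_k$ onto this block has dimension at most $n$. Hence the span of the $\Pi b_{H,i}$ contains mutually orthogonal subspaces $Z_H$ and $Z_H'$, of dimensions $n$ and $\dim E$, which are orthogonal to $S\VV_k$.

Choose a linear map $T_H$ from fields into $Z_H$ with $\|T_Hv\|^2=q_H(v)$, and let
$$U_kv:=Sv+\sum_{H\text{ regular}}T_Hv.$$
By \eqref{pyth}, $U_k:\VV_k\to\VV_{k+1}$ is an isometry. It has the following properties.
\begin{enumerate}
\item[(a)] The value $(U_kv)_J$ depends only on the values of $v$ at the neighbors of the parent of $J$. Their centers lie within $16r$ of $z_J$.
\item[(b)] If these values all equal $f$, then $(U_kv)_J=f$ for a regular cell $J$, and $(U_kv)_J=f(z_J)$ for an island $J$.
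\item[(c)] We have $T_Hv=\Pi(\sum_i\xi_ib_{H,i})$ with $|\xi_i|\ls\max|v_I|_I$, the maximum being over the neighbors of $H$.
\end{enumerate}

\begin{lemma}\label{lem-step}
There is a constant $C_1$, independent of $\delta$, with the following property. Let $x\in Y_k$, and suppose that $|v_I|_I\le1$ for all regular $I$ with $d(x,z_I)<20r$. Then there is an $f\in E$ with
$$|f(x)|+r\Lip(f;B(x,30\delta r))\le C_1$$
such that, for any cell $J$ of level $k+1$ with $d(x,z_J)<20\delta r$,
$$|(U_kv)_J-f|_J\le C_1\delta^2\ \text{ if $J$ is regular},\qquad|(U_kv)_J|\le C_1\ \text{ if $J$ is an island}.$$
\end{lemma}

\begin{proof}
The parents of these $J$ are regular, and their neighbors have centers within $17r$ of $x$. By (c),
$$(U_kv)_J=\Pi_J\Big(\sum_I\chi_I\cdot v_I\circ\pi_k+b\Big),$$
where the sum is over these neighbors and $b$ is a combination, with bounded coefficients, of boundedly many $b_{H,i}$. The bound for islands now follows from \eqref{ls}.

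The function $u:=\sum_I\chi_Iv_I+b$ is smooth at scale $r$. Let $f\in E$ approximate it at $x$ as in the definition of smoothness. Suppose that $J$ is regular and $\chi_J(y)\ne0$. Then $y\in Y_k\cap Y_{k+1}$, so $y':=\pi_k(y)=\pi_{k+1}(y)$ satisfies $d(y,y')\le4\delta^2r$. Therefore,
$$\sum_I\chi_I(y)v_I(y')+b(y)=u(y')+O(\delta^2)=f(y')+O(\delta^2).$$
Since $\Pi_J(f\circ\pi_{k+1})=f$, the conclusion follows from \eqref{ls}.
\end{proof}

We now fix $\delta$, requiring in addition that $C_1\delta\le1/2$.

\begin{lemma}\label{lem-limit}
Let $v$ be a field of level $k$ with $\sup_I|v_I|_I\le1$, and let $v^l:=U_{l-1}\cdots U_kv$ for $l\ge k$. Then $W_kv:=\lim_{l\to\infty}\sum_I\chi_Iv_I^l$ exists, and
$$\|W_kv\|_X+\delta^k\Lip(W_kv;X)\ls1.$$
If $v$ is supported on one cell $I$, then $W_kv$ vanishes outside $8B_I$. Moreover, $W_k$ extends to an isometry $\VV_k\to L^2(X)$, $W_k=W_{k+1}U_k$, and $W_k$ maps the constant field $1$ to the function $1$.
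\end{lemma}

\begin{proof}
Fix $x$. Let $m\le\infty$ be the first level $l\ge k$ with $x\notin Y_l$, and put $e_l:=(\delta/2)^{l-k}$. For $k\le l<m$, we construct $f_l\in E$ such that
$$|v_I^l-f_l|_I\le e_l\quad\text{for all regular cells $I$ of level $l$ with }d(x,z_I)<20\delta^l.$$
Let $f_k:=0$. Given $f_l$, apply Lemma \ref{lem-step} to $(v^l-f_l)/e_l$ and use (b). This gives $f_{l+1}$, because $C_1\delta^2e_l\le e_{l+1}$. It also gives
$$|(f_{l+1}-f_l)(x)|+\delta^l\Lip(f_{l+1}-f_l;B(x,30\delta^{l+1}))\le C_1e_l.$$
Since $\sum_{l\ge k}\delta^{-l}e_l=2\delta^{-k}$, we obtain $\Lip(f_l;B(x,30\delta^l))\le2C_1\delta^{-k}$.

If $m=\infty$, let $u(x):=\lim f_l(x)$. Otherwise, let $u(x)$ be the value of $v^m$ at the island of level $m$ containing $x$. By (a) and (b), $v^l$ then takes this value at every cell of level $l\ge m$ with center in this island. If $m>k$, Lemma \ref{lem-step} shows that $u(x)=f_{m-1}(x)+O(\delta^{m-k})$.

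In all cases, $|u(x)|\ls1$, and \eqref{norms} gives
\begin{equation}\label{close}
|v^l_I(y)-u(x)|\ls\delta^{l-k}
\end{equation}
whenever $y\in2B_I$ and $\chi_I(x')\ne0$ for some $x'$ with $d(x,x')\le\ep\delta^l$.

Thus $W_kv=u$. Applying \eqref{close} to both $x$ and $x'$, with the same $I$ and $y$, we get $|u(x)-u(x')|\ls\delta^{l-k}$ whenever $d(x,x')\le\ep\delta^l$. This is the Lipschitz bound.

The assertion on supports follows from (a), and that on constants from (b). The identity $W_k=W_{k+1}U_k$ is clear. Finally, for finitely supported $v$, \eqref{close} gives
$$\|v\|^2=\|v^l\|^2=\int\sum_I\chi_I|v^l_I\circ\pi_l|^2\,d\mu\longrightarrow\|u\|_{L^2(X)}^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bs}]
The spaces $W_k\VV_k$ increase with $k$. Let $P_k$ be the orthogonal projection onto $W_k\VV_k$. Choosing an orthonormal basis in each $E_I$, we see from \eqref{norms} and Lemma \ref{lem-limit} that the kernel of $P_k$ is $O(1/V_{\delta^k}(x))$ and vanishes when $d(x,y)>C\delta^k$.

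Also $P_k1=1$, since on any bounded set the function $1$ agrees with the image of a truncated constant field. Testing on Lipschitz functions with bounded support, we find that $P_k$ tends strongly to the identity as $k\to\infty$, and to $0$ as $k\to-\infty$. It remains to find a local orthonormal basis of $\VV_{k+1}\ominus U_k\VV_k$.

Let $U$ be the restriction of $U_k$ to the fields supported on regular cells. Let $U'$ be an isometry on the same space which maps each $E_H$ onto $Z_H'$. The ranges of $U$ and $U'$ are orthogonal. Hence
$$\mathcal R:=1-(U-U')(U-U')^*$$
is an orthogonal reflection with $\mathcal RU'=U$, and it fixes the blocks of islands.

Let $O_H$ be the orthogonal complement, in the block of $H$, of $Z_H'$ if $H$ is regular, and of $U_kE_H$ if $H$ is an island. Then
$$\VV_{k+1}=U_k\VV_k\oplus\bigoplus_H\mathcal RO_H.$$
Choose an orthonormal basis $\{o\}$ of each $O_H$, and take the functions $W_{k+1}\mathcal Ro$ as wavelets. Over all $k$ and $H$, they form an orthonormal basis of $L^2(X)$, with boundedly many elements for each $H$.

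The unit field $\mathcal Ro$ is supported on cells within $C\delta^k$ of $z_H$. By \eqref{norms} and Lemma \ref{lem-limit}, the wavelet is supported in $B(z_H,C\delta^k)$, is $O(\mu(B_H)^{-1/2})$, and has Lipschitz constant $O(\delta^{-k}\mu(B_H)^{-1/2})$. It has integral zero because it is orthogonal to $W_k\VV_k$. Rounding the radii up to powers of $2$ completes the proof.
\end{proof}

\section{Wavelet characterization of Besov and Triebel--Lizorkin spaces}\label{s5}

We return to a general quasi-metric. For balls $B=B(y,r)$ and $B'=B(y',r')$, let
$$D=D(B,B'):=r+r'+d(y,y')\quad\text{and}\quad\kappa_\alpha(B,B'):=\frac1{V_D(y)}\Big(\frac{rr'}{D^2}\Big)^\alpha.$$
This kernel is symmetric up to constants.

\begin{lemma}\label{lem-sum}
For the balls of any wavelet basis and any $0<\alpha<\beta$,
$$\sum_\la\mu_\la\kappa_\alpha(B,B_\la)\ls1\quad\text{and}\quad\sum_\la\mu_\la\kappa_\alpha(B,B_\la)\kappa_\beta(B',B_\la)\ls\kappa_\alpha(B,B').$$
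\end{lemma}

\begin{proof}
Let $D_1:=D(B,B_\la)$ and $D_2:=D(B',B_\la)$. By \eqref{tail}, for $b>0$ and $\rho\in2^\Z$,
\begin{equation}\label{level}
\sum_{r_\la=\rho}\frac{\mu_\la}{D_1^bV_{D_1}(y)}\ls(r+\rho)^{-b},
\end{equation}
and likewise for $B'$. This gives the first estimate.

For the second, the terms with $D_1\ge D/(2A_0)$ contribute at most a constant times
$$\frac{r^\alpha r'^\beta}{D^{2\alpha}V_D(y)}\sum_\rho\frac{\rho^{\alpha+\beta}}{(r'+\rho)^{2\beta}}\ls\kappa_\alpha(B,B').$$
In the other terms, $D_2\gtrsim D$ and $r_\la\le D$. They contribute at most a constant times
$$\frac{r^\alpha r'^\beta}{D^{2\beta}V_D(y)}\sum_{\rho\le D}\rho^{\beta-\alpha}\ls\kappa_\alpha(B,B').\qedhere$$
\end{proof}

\begin{lemma}\label{lem-test}
Let $0<\alpha<\beta<\iota$, and let $\{\psi_\la\}$ be of type $(\beta,\beta)$. Then, for any ball $B$ and any $f\in L^2(X)$,
\begin{equation}\label{test}
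\|f\|_{B,\alpha}\sim\sup_\la\frac{|\langle f,\psi_\la\rangle|}{\mu_\la^{1/2}\kappa_\alpha(B,B_\la)}.
\end{equation}
If $f\in\GG(\alpha')$ for some $\alpha'>\alpha$, then its wavelet expansion converges in $\GG(\alpha)$.
\end{lemma}

\begin{proof}
Choose $\eta\in(\beta,\iota)$ and a basis $\{\varphi_\nu\}$ as in Theorem \ref{thm-bs}. We first prove \eqref{test} for this basis and any exponent $\alpha<\eta$.

Let $\|f\|_{B,\alpha}\le1$. If $r_\nu\le[r+d(y,y_\nu)]/(2A_0)$, the required bound follows from the regularity of $f$ and the cancellation of $\varphi_\nu$. Otherwise, $D(B,B_\nu)\sim r_\nu$, and the cancellation of $f$ gives
$$|\langle f,\varphi_\nu\rangle|\ls\mu_\nu^{-1/2}\int\PP_\alpha(B,x)\min\Big\{1,\frac{d(x,y)}{r_\nu}\Big\}^\eta d\mu(x)\ls\mu_\nu^{-1/2}\Big(\frac r{r_\nu}\Big)^\alpha.$$

Conversely, suppose that the supremum is at most $1$. Let $D_0:=r+d(x,y)$, and let $f_\rho$ be the part of the expansion with $r_\nu=\rho$. By the bounded support,
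$$|f_\rho(x)|\ls\frac{(r\rho)^\alpha}{(D_0+\rho)^{2\alpha}V_{D_0}(y)}.$$
When $d(x,x')\le D_0/(2A_0)$, the difference $|f_\rho(x)-f_\rho(x')|$ has the same bound with the extra factor $\min\{1,d(x,x')/\rho\}^\eta$. Summing over $\rho$ gives the size and the regularity conditions. The expansion converges in $L^1(X)$ by Lemma \ref{lem-sum}, so $\int f\,d\mu=0$.

In particular, $|\langle\psi_\la,\varphi_\nu\rangle|\ls\mu_\la^{1/2}\mu_\nu^{1/2}\kappa_\beta(B_\la,B_\nu)$. By the Parseval identity and Lemma \ref{lem-sum}, the suprema in \eqref{test} for the two bases are equivalent. This proves \eqref{test}.

For the last assertion, assume that $\alpha'<\beta$. The ratio $\kappa_{\alpha'}(B,B_\la)/\kappa_\alpha(B,B_\la)$ exceeds a given positive number for only finitely many $\la$. So \eqref{test} applies to the tails of the expansion.
\end{proof}

\begin{theorem}\label{thm-char}
Let $\alpha$, $\beta$, and $s$ be as in Definition \ref{def-space}. Then any wavelet basis of type $(\beta,\beta)$ satisfies \eqref{equiv} for all $f\in(\GG(\alpha))'$.
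\end{theorem}

\begin{proof}
Let $h_\la:=\mu_\la^{-1/2}|\langle f,\psi_\la\rangle|$ and $g_j:=\sum_{\la\in\Lambda_j}h_\la\one_{B_\la}$. The definition of the type gives $g_j\ls\NN_jf$, which is one half of \eqref{equiv}.

For the other half, choose $\beta'\in(\alpha,\beta)$, an $\omega$ satisfying \eqref{doub}, and $t<\min\{1,p\}$, with also $t<q$ if $A=F$, such that
$$\omega(1/t-1)-\beta'<s<\beta'.$$
Then $\omega(1/t-1)<2\beta'$. Let $R:=\max\{2^{-j},2^{-k}\}$ and $D_\la:=R+d(x,y_\la)$. Expanding each test function by Lemma \ref{lem-test}, we get
$$\NN_kf(x)\ls\sum_{j\in\Z}2^{-|j-k|\beta'}\sum_{\la\in\Lambda_j}h_\la\frac{\mu_\la}{V_{D_\la}(x)}\Big(\frac R{D_\la}\Big)^{2\beta'}.$$
By \eqref{doub}, $\mu_\la/V_{D_\la}(x)\gtrsim(2^{-j}/D_\la)^\omega$. So the $t$-th power of the inner sum is at most a constant times
$$2^{(j-k)_+\omega(1-t)}\sum_{\la\in\Lambda_j}\frac{h_\la^t\mu_\la}{V_{D_\la}(x)}\Big(\frac R{D_\la}\Big)^{2\beta't-\omega(1-t)}\ls2^{(j-k)_+\omega(1-t)}\mathcal M(g_j^t)(x).$$
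Consequently, for some $c>0$,
$$2^{ks}\NN_kf\ls\sum_{j\in\Z}2^{-c|j-k|}\big[\mathcal M\big((2^{js}g_j)^t\big)\big]^{1/t}.$$
The operator $\mathcal M$ is bounded on $L^{p/t}(X)$ and, if $A=F$, on $L^{p/t}(\ell^{q/t})$ by the Fefferman--Stein inequality \cite{gly}. Hence $\|\{\NN_kf\}\|_*\ls\|\{g_j\}\|_*$.
\end{proof}

Theorems \ref{thm-bs} and \ref{thm-char} prove Theorem \ref{main}(ii).

\begin{remark}\label{same}
Theorem \ref{thm-char}, applied to a sufficiently regular basis from Theorem \ref{thm-bs}, shows that Definition \ref{def-space} does not depend on $\beta$. Its proof is unchanged if each $\one_{B_\la}$ is replaced by the indicator of a subset of $B_\la$ of comparable measure.

Now consider the wavelets of \cite{ah}. They are $\eta_0$-regular with exponential decay, so $\eta_0\le\iota$ by Lemma \ref{lem-ker}. By Lemma \ref{lem-test}, the distributions used in \cite{hwyy} act continuously on $\GG(\alpha)$ for $\alpha<\eta_0$ close to $\eta_0$. For the parameters of \cite[Definition 3.1]{hwyy}, which satisfy \eqref{old}, Theorem 3.2 of \cite{hwyy} states that the quasi-norm defined there is equivalent to the sequence quasi-norm of these wavelet coefficients, with dyadic cubes in place of $B_\la$. Since \eqref{old} implies $\sigma-\eta_0<s<\eta_0$, that quasi-norm is equivalent to ours by Theorem \ref{thm-char}.
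\end{remark}

\section{One basis for the whole range}\label{s6}

In this section, we prove Theorem \ref{main}(i). By Theorem \ref{thm-char}, it suffices to find a basis which is of type $(\beta,\beta)$ for every $\beta<\iota$.

Replacing $d$ by a metric equivalent to $d^\theta$ divides $\iota$ and the exponents of the type by $\theta$. So we may assume that $d$ is a metric. Call a wavelet basis \emph{$\eta$-good} if it satisfies \eqref{exp} with $a=1$.

\begin{proposition}\label{prop-approx}
Let $0<\alpha<\eta<\eta^+<\iota$ and $\ep>0$. For any $\eta$-good basis $\{\psi_\la\}$, there is an $\eta^+$-good basis $\{\psi_\la'\}$, with the same balls, such that
$$\|\psi'_\la-\psi_\la\|_{B_\la,\alpha}\le\ep\mu_\la^{1/2}\quad\text{for any }\la.$$
\end{proposition}

\begin{proof}
Let $\{\varphi_\nu\}$ be an $\eta^+$-regular basis with bounded support. Let $P_k$ and $R_k$ be the projections onto the levels less than $k$ of $\{\psi_\la\}$ and $\{\varphi_\nu\}$, respectively. We move the projections $P_k$ slightly, so that they become interlaced with the $R_k$.

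\emph{Step 1: a Banach algebra.} Consider the operators $T$ on $L^2(X)$ for which
$$\|T\|_{\mathcal A}:=\max\Big\{\|T\|_{L^2\to L^2},\ \sup_B\sup_{\|f\|_{B,\alpha}\le1}\|Tf\|_{B,\alpha}\Big\}<\infty.$$
They form a Banach algebra. By \eqref{test}, $P_k$ and $R_k$ are bounded in it, uniformly in $k$.

Let $N$ be a large integer. We write $o(1)$ for operators whose norms in this algebra tend to zero as $N\to\infty$, uniformly in $k$. Then
\begin{equation}\label{small}
(1-P_k)R_{k-N},\quad R_{k-N}(1-P_k),\quad P_k(1-R_{k+N}),\quad(1-R_{k+N})P_k
\end{equation}
are all $o(1)$.

Indeed, with respect to the two bases, each of them has a matrix made of entries $\langle\psi_\la,\varphi_\nu\rangle$ whose levels differ by at least $N$. Take $\alpha<\beta<\beta'<\eta$. By \eqref{test} with exponent $\beta'$, these entries satisfy
$$|\langle\psi_\la,\varphi_\nu\rangle|\ls2^{-N(\beta'-\beta)}\mu_\la^{1/2}\mu_\nu^{1/2}\kappa_\beta(B_\la,B_\nu).$$
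The first estimate of Lemma \ref{lem-sum} and the Schur test control the norm on $L^2(X)$. The second estimate and \eqref{test} control the other norms.

\emph{Step 2: interlacing.} Let $\Delta:=R_{k+N}-R_{k-N}$ and $H:=\Delta P_k\Delta$. By \eqref{small},
$$P_k=R_{k-N}+H+o(1)\quad\text{and}\quad H^2-H=o(1).$$
Hence the spectral projection of $H$ for $(1/2,\infty)$, namely
$$H':=\tfrac12+\big(H-\tfrac12\big)\big[1+4(H^2-H)\big]^{-1/2},$$
is given by a convergent power series and satisfies $H'=H+o(1)$. Since $H'\le\Delta$, the projection $P_k':=R_{k-N}+H'$ satisfies
$$R_{k-N}\le P'_k\le R_{k+N}\quad\text{and}\quad P_k'=P_k+o(1).$$

From now on, let $k\in2N\Z$. Put $\Gamma_k:=P_{k+2N}-P_k$ and $\Gamma_k':=P'_{k+2N}-P'_k$. The $\Gamma_k'$ are mutually orthogonal projections whose sum is the identity, and $\Gamma'_k=\Gamma_k+o(1)$. The operator
$$F_k:=\big[\Gamma_k'\Gamma_k+(1-\Gamma_k')(1-\Gamma_k)\big]\big[1-(\Gamma_k-\Gamma_k')^2\big]^{-1/2}$$
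is unitary and satisfies $F_k\Gamma_k=\Gamma'_kF_k$; see Kato \cite[Chapter I, Section 4.6]{ka}. Moreover, $F_k=1+o(1)$.

For $\la\in\Lambda_j$ with $k\le j<k+2N$, define $\psi'_\la:=F_k\psi_\la$. These functions form an orthonormal basis. If $N$ is large, they satisfy the required approximation. We now fix such an $N$.

\emph{Step 3: decay and regularity.} We use exponential weights in the manner of \cite{ct}. Let
$$\|T\|_{k,t}:=\sup_w\|e^wTe^{-w}\|_{L^2\to L^2},$$
the supremum being over all bounded $t2^k$-Lipschitz functions $w$. This norm is submultiplicative. By the three lines theorem, for $\theta\in(0,1)$,
\begin{equation}\label{three}
\|T\|_{k,\theta t}\le\|T\|_{L^2\to L^2}^{1-\theta}\|T\|_{k,t}^\theta.
\end{equation}

For small $t$ and $l\ge k-N$, \eqref{exp} and the Schur test give $\|e^wQ_le^{-w}-Q_l\|_{L^2\to L^2}\ls2^{k-l}$. Since $P_j=1-\sum_{l\ge j}Q_l$, the norms $\|P_j\|_{k,t}$ are bounded for $j\ge k-N$, uniformly in $k$. The same holds for $R_j$.

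The two inverse square roots in Step 2 are power series in operators of small norm on $L^2(X)$. By \eqref{three}, these series converge in $\|\cdot\|_{k,t}$ after $t$ is decreased. Thus $\sup_k\|F_k\|_{k,t}<\infty$ for some $t>0$. Decreasing $t$ again, we obtain
$$\big\|e^{t2^kd(\cdot,y_\la)}\psi_\la'\big\|_{L^2(X)}\ls1.$$

It follows that $|\langle\psi'_\la,\varphi_\nu\rangle|\ls e^{-t2^kd(y_\la,y_\nu)}$ for $\nu$ of level in $[k-N,k+3N)$. All other coefficients vanish, because $\Gamma'_k\le R_{k+3N}-R_{k-N}$. Summing the expansion in $\{\varphi_\nu\}$ and using \eqref{doub}, we conclude that $\{\psi'_\la\}$ is $\eta^+$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Choose $0<\eta_1<\eta_2<\cdots$ tending to $\iota$. Start with an $\eta_2$-good basis $\{\psi^2_\la\}$ from Theorem \ref{thm-bs}. Proposition \ref{prop-approx} gives, for $m\ge2$, $\eta_m$-good bases $\{\psi_\la^m\}$ with the same balls such that
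$$\|\psi_\la^{m+1}-\psi_\la^m\|_{B_\la,\eta_{m-1}}\le2^{-m}\mu_\la^{1/2}.$$
The norms increase with the exponent. So the limits $\psi_\la:=\lim_m\psi_\la^m$ exist and satisfy, for each $m$,
$$\|\psi_\la\|_{B_\la,\eta_m}\le C_m\mu_\la^{1/2}.$$

It remains to check that they form an orthonormal basis. Let $J_m:\ell^2(\Lambda)\to L^2(X)$ be the unitary operator defined by $\{\psi_\la^m\}$. By \eqref{test}, the matrix of $J_{m+1}-J_m$ with respect to $\{\psi^2_\nu\}$ has entries at most
$$C2^{-m}\mu_\la^{1/2}\mu_\nu^{1/2}\kappa_{\eta_1}(B_\la,B_\nu),$$
with $C$ independent of $m$. By Lemma \ref{lem-sum} and the Schur test, $\|J_{m+1}-J_m\|\ls2^{-m}$. A norm limit of unitary operators is unitary, which completes the proof.
\end{proof}

\section{Sharpness of the decay}\label{s7}

In this section, we prove Theorem \ref{main}(iii). The key point is that fast decay makes a wavelet obey its H\"older estimate anew at every finer scale.

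\begin{lemma}\label{lem-local}
Let $\{\psi_\la\}$ be of type $(\beta,\gamma)$ with $\beta<\gamma$, and let $f=\psi_{\la_0}$. If $r=2^{-k}<r_{\la_0}$ and $d(x,x')\le r$, then
$$|f(x)-f(x')|\ls\Big[\frac{d(x,x')}r\Big]^\beta\sum_{i\ge0}2^{-i\gamma}\osc(f;B(x,2^ir)).$$
\end{lemma}

\begin{proof}
Let $K(y):=\sum_{j<k}[Q_j(x,y)-Q_j(x',y)]$ and $u:=[d(x,x')/r]^\beta$. By Lemma \ref{lem-ker}, $\|K\|_{L^1(X)}\ls u$ and $\int K\,d\mu=0$. Thus
$$f(x)-f(x')=\int K(y)[f(y)-f(x)]\,d\mu(y).$$
It suffices to show that $\int_{d(x,y)\ge R}|K|\,d\mu\ls u(r/R)^\gamma$ whenever $R/r$ is large.

Let $g$ have bounded support, satisfy $|g|\le1$, and vanish on $B(x,R)$. Near $x$ and $x'$, we have $P_kg=-\sum_{j\ge k}Q_jg$, and both sides are continuous. Lemma \ref{lem-ker} then gives
$$\Big|\int Kg\,d\mu\Big|\ls\sum_{j\ge k}[2^jd(x,x')]^\beta(2^jR)^{-\gamma}\ls u(r/R)^\gamma.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
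Fix an even integer $b\ge4$ with $b^\gamma>b+1$.

\emph{Step 1: the space.} We construct nested partitions $\mathcal I_n$, $n\in\Z$, of $\R$ into half-open intervals. For $n\le0$, $\mathcal I_n$ consists of the $b$-adic intervals of length $b^{-n}$. The later partitions are obtained in consecutive \emph{periods}, always by splitting intervals into equal parts.

A period with parameter $T\in\mathbb N$ has $N=T+L$ steps, where $L$ is the least integer with $(1+1/b)^L\ge b^T$. Suppose that it starts at level $n$.
\begin{itemize}
\item In the first $T$ steps, each interval is split into $b$ parts. Inside each $I\in\mathcal I_n$, we then mark one interval $I^*\in\mathcal I_{n+T}$.
\item In the next $L$ steps, the intervals contained in marked ones are split into $b+1$ parts. The others are split into $b$ parts, except in the last step, where they are split into $b/2$ parts.
\end{itemize}
Thus $I^*$ contains at least $b^N$ intervals of $\mathcal I_{n+N}$, while $I\setminus I^*$ contains at most $b^N/2$ of them. We choose the sequence of parameters so that every $T\in\mathbb N$ occurs in arbitrarily long runs.

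For $x\ne y$, let $d(x,y):=b^{-n}$, where $n$ is the largest level at which $x$ and $y$ lie in equal or adjacent intervals. Any three consecutive intervals lie in two adjacent intervals of the previous level. So $d$ is a quasi-metric. It is complete and geometrically doubling, and it induces the usual topology.

By \cite{ms}, we may replace $d$ by an equivalent power of a metric, so that balls are open. Every complete doubling metric space carries a doubling measure \cite{lsa}. Fix such a measure $\mu$; it is infinite, since the space is unbounded.

\emph{Step 2: $\iota=1$.} An interval at the start of a period has diameter $\sim b^{-n}$ and is crossed in $b^T$ steps of size $\ls b^{-n-T}$. Since $T$ can be arbitrarily large, no $\eta>1$ is admissible.

On the other hand, every interval has at least $b^l/2$ descendants $l$ levels below it. Indeed, an initial incomplete period loses at most a factor $2$. A complete period loses nothing, because of $I^*$, and neither does a final incomplete period.

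Given $\eta<1$, choose $l$ with $b^l/2\ge b^{l\eta}$. If $d(x,y)\sim b^{-n}$, some interval $J$ of level $n+O(1)$ lies between $x$ and $y$. Put the mass $d(x,y)^\eta$ on $J$, and divide it equally among the descendants every $l$ levels. Every interval of any level $m$ receives mass $\ls b^{-m\eta}$. So the distribution function $u$ satisfies $\|u\|_{\dot C^\eta}\ls1$ and $|u(x)-u(y)|=d(x,y)^\eta$. As in Lemma \ref{lem-ker}, $\eta$ is admissible.

\emph{Step 3: the contradiction.} Suppose that some basis is of type $(\beta,\gamma)$ for every $\beta<1$. Fix one wavelet $f$, and let
$$M_n:=\sup_{I\in\mathcal I_n}\osc(f;I)\in(0,\infty).$$
By continuity, $M_{n-j}\le(b+1)^jM_n$. Since $b+1<b^\gamma$, Lemma \ref{lem-local} gives, for all large $n$, all $l\ge0$, and all $\beta<1$,
\begin{equation}\label{window}
M_{n+l}\le C_\beta b^{-l\beta}M_n.
\end{equation}

Fix $T$ with $C_{1/2}b^{-T/2}\le1/4$. Consider a period with this parameter which starts at a large level $n$. Splitting each $I\in\mathcal I_n$ into $I^*$ and the intervals of $\mathcal I_{n+N}$ in $I\setminus I^*$, we obtain
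$$M_n\le M_{n+T}+\tfrac12b^NM_{n+N}\le\tfrac14M_n+\tfrac12b^NM_{n+N}.$$
Hence $M_{n+N}\ge\frac32b^{-N}M_n$. Over a run of $m$ such periods, this and \eqref{window} give
$$(3/2)^m\le C_\beta b^{mN(1-\beta)}.$$
Choose $\beta<1$ with $b^{N(1-\beta)}<3/2$. Since $m$ can be arbitrarily large, this is a contradiction.

\emph{Step 4: exponential decay.} Suppose that a basis with exponential decay satisfies \eqref{equiv} for $\dot B^s_{\infty,\infty}(X)$ for every $s\in(0,1)$. Taking $f=\psi_\la$, we get
$$\NN_k\psi_\la\ls(2^kr_\la)^{-s}\mu_\la^{-1/2}.$$
Expand $\psi_\la$ in a basis from Theorem \ref{thm-bs} with regularity $\eta\in(s,1)$ close to $1$. Then
$$|\psi_\la(x)-\psi_\la(x')|\ls\mu_\la^{-1/2}\sum_k(2^kr_\la)^{-s}\min\{1,2^kd(x,x')\}^\eta\ls\mu_\la^{-1/2}\Big[\frac{d(x,x')}{r_\la}\Big]^s.$$
A geometric mean of this estimate and the exponential size estimate gives \eqref{exp} with any exponent $\beta<s$. So the basis is of type $(\beta,\gamma)$ for every $\beta<1$, contrary to Step 3. This finishes the proof of Theorem \ref{main}.
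\end{proof}

\end{document}
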